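\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\tA}{\widetilde A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Link invariants determined by two cubic skein relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over any field, the link invariants which satisfy a cubic skein
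relation and a three-strand relation of the shape introduced by Bellingeri and
Funar, with arbitrary coefficients. Up to sign they are specializations of the
HOMFLY, Kauffman and third ADO polynomials, a function of the linking numbers,
and one isolated invariant built from the Burau representation over $\F_9$.
We deduce all solutions of the original Bellingeri--Funar relations, for all
parameters and in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

One quadratic relation between braids suffices to compute the Alexander, Jones
and HOMFLY polynomials. To obtain a similar algorithm in degree three, L.Funar
\cite{Fu} added to the cubic relation a second one, on three strands.

Let $k$ be an algebraically closed field, $F$ a $k$-valued invariant of oriented
links, and $\s_i$ the generators of the braid group $B_n$. A linear combination
of tangles is a \emph{skein relation} for $F$ if $F$ vanishes whenever this
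combination is inserted in a link diagram. Fix
\[Q(t)=t^3-e_1t^2+e_2t-e=(t-a)(t-b)(t-c),\qquad e\ne0,\]
and put $J=\s_2\s_1^2\s_2$. The relations in question are
\begin{gather}
Q(\s_1)=0,\label{r1}\\
J=\sum_{0\le i,j,l\le2}\gamma_{ijl}\,\s_1^i\s_2^j\s_1^l,\qquad\gamma_{ijl}\in k.\label{r2}
\end{gather}

\begin{definition}
$F$ is \emph{normalized} if $F(O)=1$ for the unknot $O$, and
$F(L\sqcup O)=\delta F(L)$ for some $\delta\in k$. It is \emph{cubic} if moreover
it satisfies \eqref{r1} and \eqref{r2} for some $Q$ and some $\gamma_{ijl}$.
\end{definition}

A cubic invariant is recursively computable from $Q$, $\gamma$ and $\delta$, so
the problem is existence. P.Bellingeri and L.Funar \cite{BF} took for \eqref{r2}
the unique relation $R=0$ of this shape such that $R$ is central and
$\s_1R=\s_2R$ modulo \eqref{r1}; see \eqref{R} below. Their parameters
$(\alpha,\beta)$ are obtained by rescaling the roots so that $Q$ becomes
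$t^3-\alpha t^2-\beta t-1$, and their quotients of $kB_n$ are denoted
$K_n(\alpha,\beta)$. Their main theorem asserts that invariants exist along two
explicit algebraic curves.

S.Orevkov found a gap in the proofs of \cite{Fu,BF}, and the theorem does not hold
as stated. M.Cabanes and I.Marin \cite{CM} showed that the tower $K_n(0,0)$
collapses in characteristic other than 2, and Marin \cite{Ma} that
$K_5(\alpha,\beta)=0$ for generic parameters. The closest earlier work is
\cite{Or}. There Orevkov gives an algorithm for the universal Markov trace
attached to any relations \eqref{r1}--\eqref{r2}, and runs it by computer for
$R=0$ and $\beta=0$, over several ground rings. He observes an exceptional
solution in characteristic 37, and notes that the case of general coefficients
seems beyond any computer.

\subsection{The main result}

Let $\mu(L)$ be the number of components of $L$, and set
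$F^-(L)=(-1)^{\mu(L)-1}F(L)$. Passing to $F^-$ changes the signs of the $\s_i$, of
$a,b,c$ and of $\delta$. It preserves the class of cubic invariants and the form of
the relation $R=0$. Consider the following invariants, where $b,c\in k^*$.

\begin{itemize}
\item[(H)] The HOMFLY specialization with $(\s_1-b)(\s_1-c)=0$ and
$\delta(b+c)=1+bc$.
\item[(K)] The specialization of the Kauffman polynomial, in Dubrovnik form, with
\[Q=(t+bc)(t-b)(t-c),\qquad b+c\neq0,\qquad\delta=\frac{(1+b)(1+c)}{b+c}.\]
\item[(L)] For $b^2\ne1$ and any $\delta$, the invariant
\[\sum_\Pi(\delta-1)(\delta-2)\cdots(\delta-|\Pi|+1)\,b^{2\,\mathrm{lk}(\Pi)}.\]
Here $\Pi$ runs over the partitions of the set of components, and $\mathrm{lk}(\Pi)$
is the sum of the linking numbers of pairs lying in different blocks. One has
$Q=(t-1)(t^2-b^2)$.
\item[(A)] The Links--Gould polynomial $LG(b,c)$ with $(bc)^2+bc+1=0$ and
$(b-c)(b+1)(c+1)\ne0$. This is a specialization of the third ADO invariant. One
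has $Q=(t+1)(t-b)(t-c)$ and $\delta=0$.
\item[(S)] The invariant $Z(L)=(-3)^{d(L)}$, where $d(L)+1$ is the nullity of the
Alexander matrix of $L$ evaluated at $\theta\in\F_9$, $\theta^2=-1$. One has
$Q=t^3+t^2+t+1$ and $\delta=-3$.
\end{itemize}

\begin{theorem}\label{main}
In any characteristic, an invariant $F$ is cubic if and only if $F$ or $F^-$ belongs
to one of the families {\rm(H), (K), (L), (A), (S)}.
\end{theorem}

The \emph{minimal polynomial} of $F$ is the monic polynomial $p$ of least degree
such that $p(\s_1)$ is a skein relation. The main theorem of \cite{BF} is replaced
by the following one.

\begin{theorem}\label{bf}
Up to replacing $F$ by $F^-$ and $Q(t)$ by $-Q(-t)$, the normalized invariants
satisfying $Q(\s_1)=0$ and $R=0$ are exactly:
\begin{enumerate}
\item those of type {\rm(H)}, with $Q=(t-a)(t-b)(t-c)$, whose minimal polynomial
divides $(t^2-at+a^2)(t^3+abc)(t^2-\delta bc\,t+b^2c^2)$;
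\item those of type {\rm(K)} such that $(t-b)(t-c)$ divides $(t^3-1)(t^5+b^2c^2)$;
\item those of type {\rm(A)} such that $b^2-bc+c^2=0$;
\item the invariant $Z$.
\end{enumerate}
In the last three cases $Q$ is the polynomial attached above to the family.
\end{theorem}

\subsection{Consequences}

No normalization is required in the first corollary.

\begin{corollary}\label{locus}
In characteristic $0$, the relations $Q(\s_1)=0$, $R=0$ have a nonzero solution, after
a suitable rescaling of the roots, if and only if for some ordering of the roots
\[(b^2-bc+c^2)(b^2+ac)(b^2+c^2)=0,\]
or $(a,b,c)$ is proportional to $(1,\zeta,\zeta^{-1})$ with $\zeta$ a primitive
fifth root of unity.
\end{corollary}

The three curves meet the line $\beta=0$ at $\alpha^3=-8/3,\,-8,\,-1/2$, which are
the values found in \cite[Corollary 2.6]{Or}. The next statement explains the
exceptional prime of that paper.

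\begin{corollary}\label{c37}
Let $e_2=0$ and $\mathrm{char}\,k\ne2,3$. Every normalized solution of
$Q(\s_1)=0$, $R=0$ with $\delta\neq0$ is a HOMFLY specialization, with one
exception up to sign: type {\rm(K)} in characteristic $37$, with $\{b,c\}=\{-9,10\}$.
\end{corollary}

For this solution $1/(\delta e_1)=-7$, in agreement with the factor $u+7\alpha$ in
\cite[Corollary 2.6(d)]{Or}.

The invariant $Z^-$ corresponds to $(\alpha,\beta)=(1,-1)$ and $z=\bar z=1/3$ in
the notation of \cite{BF}. This point lies on their curve $H_{(\alpha,\beta)}=0$ and
has their type (I) parameters. So the invariant $I_{(\alpha,\beta)}$ does exist
there. In characteristic $0$ it belongs to none of the other families, as one sees
by comparing $Q$, $\delta$ and the value on the figure-eight knot.

\subsection{Comments}

The five families come from known constructions. The invariant $Z$ is of the
metaplectic kind introduced by D.Goldschmidt and V.Jones \cite{GJ}, and (L) is a
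degenerate case of Lickorish's formula in \cite{CJKL}. A skein theory for $LG$ and
the third ADO invariant, with a further relation on four strands, is given in
\cite{GHK}. What is new here is the completeness of the list, and the relations
\eqref{r2} in cases (A) and (S). The idea of classifying through small tangle spaces
goes back to \cite{BJ,TW}.

Markov traces with $z\bar z\ne0$ correspond to the invariants with $\delta\neq0$.
Our theorems therefore give, over every field, the zero set of the ideal studied
in \cite{Or} outside $z\bar z=0$. We do not determine the nilpotent structure of
this ideal. Nor do we treat traces on cubic Hecke algebras which satisfy no
relation \eqref{r2}.

\subsection{Outline of the proof}

A cubic invariant is determined by $Q$, $\delta$ and its value $f$ on the
figure-eight knot (section 2). If it is not of type (H), a symmetry of two-strand
tangles determines $f$ up to the change $F\mapsto F^-$. Reversing one strand then
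gives a second algebra structure on three-strand tangles, governed by an affine
Hecke algebra (section 3). Comparing the two structures yields the obstructions,
which are sorted by the common roots of $Q$ and an explicit Laurent polynomial $G$
(section 4). Section 5 establishes existence, and section 6 concludes.

\section{Uniqueness of cubic invariants}

\subsection{The cubic Hecke algebra on three strands}

Let $H=kB_3/(Q(\s_1))$, $\s=\s_1$, $A=k[\s]\cong k[t]/(Q)$ and $A_2=k[\s_2]$. We write
$u(a)$ for the value of $u\in A$ at the root $a$. The word \emph{generic} refers to
independent parameters over $\Q$. We use the following facts from \cite{Ma} and
\cite[section 2]{MW}, the first two of which hold over
$\Z[a^{\pm1},b^{\pm1},c^{\pm1}]$.
\begin{itemize}
\item $H=A\oplus A\s_2A\oplus A\s_2^{-1}A\oplus AJ$, with free summands of ranks
$3,9,9,3$. The element $J$ commutes with $\s$.
\item $H$ is a symmetric algebra.
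\item In characteristic $0$, if $(a-b)(a^2-ab+b^2)(a^2+bc)\ne0$ for all orderings
of the roots, then $H$ is semisimple. Its irreducible representations are
$[a]$, $[a,b]$, $[a,b,c]$ and those obtained by permuting the roots. The brackets
list the eigenvalues of $\s$, all simple. The full twist $\s^2J$ acts by $a^6$,
$-a^3b^3$ and $e^2$ respectively.
\end{itemize}
Define in $A$
\[m=e_1-\s,\qquad y=e\s^{-1},\qquad D=Q'(\s)=\s^2-m\s+y.\]
Their values at $a$ are $b+c$, $bc$ and $(a-b)(a-c)$. For distinct roots, let $\pi_a$
be the spectral idempotent of $\s$. The matrices of \cite{MW} give the scalars by
which $\pi_ax\pi_a$ acts on the $a$-eigenline:
\begin{equation}\label{table}
\begin{array}{c|ccc}
&x=\s_2&x=\s_2^{-1}&x=J\\ \hline
[a]&a&a^{-1}&a^4\\
{}[a,b]&-b^2/(a-b)&a/(b(a-b))&-ab^3\\
{}[a,b,c]&bc(b+c)/D(a)&a^2(b+c)/(bcD(a))&b^2c^2
\end{array}
\end{equation}
In any $A$-bimodule put
$\langle x\rangle=\s^2x+\s x\s+x\s^2-e_1(\s x+x\s)+e_2x$, and define
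\begin{equation}\label{R}
R=J-y(\s m+y-m^2)-m\langle\s_2\rangle+\s^{-1}y^2\langle\s_2^{-1}\rangle.
\end{equation}

\begin{lemma}\label{lR}
Generically $R$ vanishes on the irreducible representations of dimensions $2$ and
$3$, and acts on $[a]$ by
$a^{-2}(a^2-ab+b^2)(a^2-ac+c^2)(a^2+bc)$.
For all parameters, $R$ is central, $\s_1R=\s_2R$, and $AR$ is the annihilator of
the ideal $\mathfrak c$ generated by the commutators.
\end{lemma}

\begin{proof}
Generically $\langle x\rangle=\sum_aD(a)\pi_ax\pi_a$. So $R$ is diagonal in each
irreducible representation, and its entries are obtained by substituting
\eqref{table}. The identities which follow specialize, since $H$ is free. Thus
$AR$ annihilates $\mathfrak c$. As $H/\mathfrak c\cong A$ and $H$ is symmetric, the
annihilator has dimension $3=\dim AR$.
\end{proof}

In particular $R$ is the element $R_0$ of \cite{BF}, up to rescaling.

\subsection{Tangles}

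For sequences of signs $\varepsilon,\varepsilon'$, let $\Hom(\varepsilon,\varepsilon')$
be the span of the oriented tangles with these boundary orientations, modulo the
skein relations of $F$. Gluing tangles is well defined on these spaces. We write
$\tau_n(x)$ for the value of $F$ on the closure of an $n$-strand tangle, $\tau=\tau_2$,
and $\tr_3$ for the closure of the third strand only.

\begin{lemma}[\cite{Fu,BF}]\label{span}
If $F$ is cubic, then $\End(+^n)$ is spanned by braids for $n\geq 1$, and
$\cP=\End(+++)$ is a quotient of $H$ equal to $AA_2A$. Moreover $F$ is determined by
$Q$, $\gamma$ and $\delta$.
\end{lemma}

\begin{proof}
By Alexander's argument a tangle is a partial closure of a braid. Indeed, make
all crossings point upwards, give the descending arcs distinct heights above
the rest of the diagram, and pull them to the right side.

Let $K_n$ be the quotient of $kB_n$ by \eqref{r1} and \eqref{r2}. The decomposition
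of $H$ gives $A_2AA_2\subset AA_2A$ in $K_3$, whence by induction
$K_{n+1}=K_n\,k[\s_n]\,K_n$. Closing the last strand replaces $\s_n^{\pm1}$ by $1$,
and $\s_n^0$ by $\delta$. So it maps the image of $K_{n+1}$ into that of $K_n$.
\end{proof}

Thus $x\in H$ is a skein relation for a cubic $F$ as soon as $\tau_3(xH)=0$.

We call $\dim\End(++)$ the \emph{rank} of $F$. It is the rank of the form $\tau(uv)$
on $A$, and the degree of the minimal polynomial. The minimal ideals of $A$ are
spanned by the elements $(\s-b)(\s-c)$, and
$\tau((\s-b)(\s-c))=aW(a)$, where
\[W=1+y-\delta m.\]
Hence the rank is $3$ if and only if $W$ is invertible in $A$.

\subsection{Closed three-braids}

Let $F$ be normalized and satisfy \eqref{r1}. Then $\tau(1)=\delta$,
$\tau(\s^{\pm1})=1$, and
\[h=\tau(\s^2)=e_1+e-e_2\delta,\qquad \bar h=\tau(\s^{-2})=(1+e_2-e_1\delta)/e.\]
If $\delta\ne1$, put $\nu=1/(1-\delta)$ and $\kappa=\nu(h-1)=e_2-\nu Q(1)$. We
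will meet the condition
\begin{equation}\label{eight}
\delta\neq1\quad\text{and}\quad f=\delta+\kappa(\bar h-1),
\end{equation}
and the following two elements of $A$:
\begin{align*}
Y&=e_1\s^2+e\s-e_2h+e\kappa(\s^{-1}-1),\\
\Omega&=Y-\delta y(\s m+y-m^2)-D(m-\s^{-1}y^2).
\end{align*}

\begin{lemma}\label{three}
\begin{enumerate}
\item Two cubic invariants with the same $Q$, $\delta$ and $f$ coincide.
\item If \eqref{eight} holds, then $\tau_3(uJ)=\tau(uY)$ and $\tau_3(uR)=\tau(u\Omega)$
for all $u\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J=e_1\s_2\s\s_2-e_2\s_2^2+e\s_2\s^{-1}\s_2$, as well as
$\tau_3(u\s_2\s\s_2)=\tau(u\s^2)$ and $\tau_3(u\s_2^2)=h\tau(u)$. For
$u=\s^{-1},1,\s$, the closure of $u\s_2\s^{-1}\s_2$ is the figure-eight knot, the
positive Hopf link and the unknot. So $Q,\delta,f$ determine $\tau_3$. Each of the two
invariants then satisfies the relation \eqref{r2} of the other, and Lemma
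\ref{span} gives (1).

Under \eqref{eight}, the functional $\tau(u(\s+\kappa\s^{-1}-\kappa))$ takes the
same three values $f,h,1$. This gives the formula for $J$. The one for $R$ follows,
because $\langle1\rangle=D$.
\end{proof}

Since $RH=RA$, in rank $3$ and under \eqref{eight} we obtain
\begin{equation}\label{crit}
uR=0\text{ in }\cP\iff u\Omega=0\text{ in }A\qquad(u\in A).
\end{equation}

\begin{lemma}\label{values}
\begin{enumerate}
\item If $a=1$, then, with $m,y$ evaluated at $a$,
\[\Omega(1)=1+y^3-m(1+y)(1-m+y)-(1-\delta)m(m+y+my).\]
\item In case {\rm(K)},
$\Omega=(b+c)^{-1}\s^{-5}(\s+bc)(\s^3-b^3c^3)(\s^5+b^3c^3)$.
\item In case {\rm(L)},
$\Omega\equiv(\delta-2)\big(b^4+2b^2-(2b^2+1)\s\big)$ modulo $\s^2-b^2$.
\item If $a=-1$, $\delta=0$ and $(bc)^2+bc+1=0$, then
\[\Omega=(b^2-bc+c^2)\,\s^{-1}(\s+1)(2\s-b-c).\]
\item In case {\rm(S)}, $\Omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
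These are substitutions in the definition of $\Omega$. By specialization it suffices
to evaluate at the roots, when these are distinct and $k$ has characteristic $0$.
In (1) and (3) one has $\kappa=e_2$ and $h=1+(1-\delta)e_2$, and in (3) one finds
$\Omega(b)=(\delta-2)b(b-1)(b^2-b+1)$. In (2), $\kappa=b+c+bc-(b+c)^2$, and one finds
\[\Omega(a)=0,\qquad\Omega(b)=b^2(1+c)(1-c^3)(b^2+c^3)/(b+c).\]
In (4), $h=\kappa+1=-(1-b)(1-c)$, $Y(a)=hD(a)$ and $Y(b)=(b-1)D(b)$. Hence
\[\Omega(a)=-(b^2c^2+bc+1)D(a),\qquad\Omega(b)=(b^2-bc+c^2)D(b)/b.\]
In (5), $h=1$, $\kappa=0$ and $Y=\s^3$. Thus $\Omega(-1)=-1+3-2=0$ and
$\Omega(i)=-i+3(2+i)-(6+2i)=0$.
\end{proof}

\section{Reversing one strand}

In this section and the next, $F$ is cubic of rank $3$. So $\End(++)=A$, the form
$\tau(uv)$ is nondegenerate, and $W$ is invertible.

\subsection{Two strands}

Let $\cB=\End(+-)$. It contains the cup-cap $U$ and the right-handed full twist
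$T$, whose two crossings are negative. We have $TU=UT=U$. Put $\cE=\End(++-)$, with
$A$ placed on the first two strands and $\cB$ on the last two.

Bending one endpoint identifies $A$ with $\Hom(+,++-)$, so that $\cE$ acts on $A$.
Here $\s$ acts by multiplication, and an element of $\cB$ acts by being attached to
the two right endpoints of a tangle. In particular
\[U\cdot u=\tau(u)1,\qquad T\cdot1=1,\qquad T\cdot\s=\s^{-1}.\]
The element $(\s T)^2$ is the full twist on three strands. It is therefore central
in $\cE$, and it acts on $\Hom(+,++-)$ as the twist of one strand, that is trivially.

The map $\cB\to A$, $x\mapsto x\cdot\s$, consists in adding a crossing and bending,
so it is bijective. Hence $\cB$ has basis $1,T,U$, is commutative, and acts
faithfully on $A$.

\begin{proposition}\label{two}
After replacing $F$ by $F^-$ if necessary, \eqref{eight} holds, and as operators
on $A$
\begin{equation}\label{T}
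T=\s^{-1}-\nu(1-\s^{-1})U(1-\s^{-1}),\qquad T^{-1}=\s-\nu(1-\s)U(1-\s).
\end{equation}
Moreover $T^2-sT-e^{-1}\in kU$, where
\begin{equation}\label{s}
es=e_2-e_1-\nu Q(1).
\end{equation}
\end{proposition}

\begin{proof}
The operator $\rho=\s T$ is an involution of a $3$-dimensional space which exchanges
$1$ and $\s$. So $\rho-1$ or $\rho+1$ has rank one, also in characteristic $2$.
Passing to $F^-$ multiplies each tangle by a sign; it replaces $\s$ by $-\s$ and
keeps $T$. We may thus assume that $\rho u=u+\lambda(u)(\s-1)$ for a linear form
$\lambda$.

The identity $UT=U$ reads $(\delta-1)\lambda(u)=\tau((1-\s^{-1})u)$. As $\tau$ is
nondegenerate, $\delta\neq1$. This gives \eqref{T}, since $T=\s^{-1}\rho$ and
$T^{-1}=\rho\s$.

On $A/k1$ the operator $T$ has determinant $-1/e$, and its trace is
$s=e_2/e-\nu(\delta-2+\bar h)-1$. This simplifies to \eqref{s}. Therefore
$T^2-sT-e^{-1}$ maps $A$ into $k1$, and so is a multiple of $U$.

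Finally, the operator $M(u)=\tr_3(\s_2u\s_2)$ attaches a fixed tangle to the right
endpoints of $u$, so $M\in\cB$. Since $M\cdot\s=\s^2$, we get
$M\cdot\s^{-1}=MT\cdot\s=T\cdot\s^2=\s+\kappa(\s^{-1}-1)$. Now
$f=\tau(\s^{-1}M(\s^{-1}))$ gives \eqref{eight}.
\end{proof}

We keep this choice of sign until the end of section 4.

\subsection{Three strands}

Let $\Psi:\cP\to\cE$ exchange the top right and bottom right endpoints of a tangle,
by adding a negative crossing on its right side. This is an isomorphism of
$A$-bimodules which commutes with $\tr_3$. It satisfies
\begin{equation}\label{Psi}
\Psi(1)=1,\quad\Psi(\s_2)=U,\quad\Psi(\s_2^2)=T^{-1},\quad\Psi(J)=\s^2(\s T)^{-2}.
\end{equation}
The first two formulas are Reidemeister moves. For the others, $\Psi$ turns a strand
which winds once around a vertical pole while ascending into one which winds once,
in the same sense, while descending. The pole is the second strand for $\s_2^2$, and
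the pair of the first two strands for $J$.

From $\cP=AA_2A$ we get $\cE=A+AUA+ATA$. We have $\cE U=AU$, because
$\Hom(+,++-)=A$, and similarly $U\cE=UA$. So $AUA$ is an ideal. It maps
isomorphically onto $\End_k(A)$, since $\tau$ is nondegenerate. Hence
\begin{equation}\label{split}
\cE\cong\End_k(A)\times\bE,\qquad\bE=\cE/AUA=A+ATA.
\end{equation}
The traces $\tau_3$ and $\Tr_A$ both take the value $\tau(uv)$ on $uUv$. Their
difference $\bar\tau=\tau_3-\Tr_A$ is thus a trace on $\bE$.

In $\bE$ we have $T^{-1}=e(T-s)$. Put $x_1=\s$ and $x_2=eT\s T$. Then $x_1x_2$ is
central, and
\[Tx_1=x_2T-sx_2,\qquad Tx_2=x_1T+sx_2.\]
These are the relations of the affine Hecke algebra of $GL_2$. Symmetric
polynomials in $x_1,x_2$ are central, and every element of $\bE$ has the form
$g+g'T$ with $g,g'$ polynomials in $x_1,x_2$. The commutator
\[\iota=T\s-\s T=(x_2-x_1)T-sx_2\]
satisfies $\iota g=g^*\iota$, where $*$ exchanges $x_1$ and $x_2$. Let $\varphi$ be
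the symmetric polynomial $(Q(x_1)-Q(x_2))/(x_1-x_2)$. Expanding $[T,Q(\s)]=0$ gives
$\varphi\iota=0$.

Set $\tA=k[x_1,x_2]/(Q(x_1),\varphi)$ and $x_3=e_1-x_1-x_2$. Then
$Q(t)=\prod(t-x_i)$ over $\tA$, and $\tA$ is free of rank $2$ over each
$k[x_i]\cong A$. Define
\[G(t)=\nu t^2+(\nu+(1-\nu)e_1)t+\nu e+e/t.\]
Its values and divided differences at the roots, in any order, are
\begin{equation}\label{G}
G(c)=(c+a)(c+b)+c\nu(1-a)(1-b),\qquad G[a,b]=a+b+\nu(1-c).
\end{equation}

\begin{lemma}\label{gram}
Let $g\in\tA$. If $\bar\tau(pg\iota T)=0$ for all $p\in\tA$, then $gG(x_3)=0$.
\end{lemma}

\begin{proof}
Let $\chi(u\otimes v)=\bar\tau(uT^{-1}vT^{-1})$, a linear form on
$A\otimes A=k[x_1,x_2]/(Q(x_1),Q(x_2))$. We have $u(x_1)v(x_2)\iota=u\iota v$ and
$[\s,T^{-1}]=-e\iota$. Also $\bar\tau(g\iota)=0$, since $g\iota$ is a commutator
with $\s$. Hence
\[-e^2\bar\tau(g\iota T)=\chi((x_1-x_2)g).\]
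So we only need $\chi$ modulo linear forms in the product $uv$.

The operator $N(v)=\tr_3(T^{-1}vT^{-1})$ belongs to $\cB$, for the same reason as
$M$. By \eqref{Psi} and Lemma \ref{three},
\[N\cdot\s^{-1}=\s^{-1}\tr_3(J)=\s^{-1}Y\in(e_1+\kappa)\s+(e-e_1\kappa)+k\s^{-1}.\]
Therefore $N\in(e_1+\kappa)T^{-1}+(e-e_1\kappa)U+k$. Now
$\chi(u\otimes v)=\tau(uN(v))-\Tr_A(uT^{-1}vT^{-1})$. Put $\xi=\nu(1-x_1)(1-x_2)$.
By \eqref{T}, modulo linear forms in $uv$, we have
$\chi(g)=(\tau\otimes\tau)(\Xi g)$, where
\[\Xi=e-e_1\kappa-(e_1+\kappa)\xi-\xi^2.\]
In $\tA$ one has $\kappa=e_2-(1-x_3)\xi$, so that
\[\Xi=-\big((x_1+x_3)(x_2+x_3)+x_3\xi\big)(x_1+x_2+\xi)=-\nu\,G(x_3)W(x_3).\]
The annihilator of $x_1-x_2$ in $A\otimes A$ is $(\varphi)$. So
$g\mapsto(\tau\otimes\tau)((x_1-x_2)g)$ is a nondegenerate linear form on $\tA$.
As $W$ is invertible, the claim follows.
\end{proof}

\begin{lemma}\label{free}
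If $g+g'T\in\varphi\bE$, then $gG(x_3)=g'G(x_3)=0$ in $\tA$.
\end{lemma}

\begin{proof}
For every $p$ we have $0=\bar\tau(p\iota(g+g'T))=\bar\tau(p\,g'^*\iota T)$. Lemma
\ref{gram} gives $g'^*G(x_3)=0$, hence $g'G(x_3)=0$. Apply this also to
$(g+g'T)T=e^{-1}g'+(g+sg')T$.
\end{proof}

\section{The computation of obstructions}

\subsection{When $R$ vanishes}

Let $1_a\in A$ be the idempotent of the local factor at $a$. Put
\[A^{(a)}=\tA/(x_1-a)=k[x_3]/((x_3-b)(x_3-c)).\]
The annihilator of $G(x_3)$ in $\tA$ is generated by $(Q/\gcd(G,Q))(x_3)$. So it maps
to zero in $A^{(a)}$ whenever $\gcd(G,Q)$ divides $t-a$.

\begin{lemma}\label{simple}
If $G(b)G(c)\ne0$, then $1_aR=0$ in $\cP$.
\end{lemma}

\begin{proof}
Let $r=\dim1_a\tA$. Since $[\s,A\otimes A]\cong\tA$, the decomposition of $H$ shows
that $1_a[\s,H]$ has dimension $2r$. In \eqref{split}, the space
$1_a[\s,\End_k(A)]$ has dimension $r$. The space $1_a[\s,\bE]$ contains
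$1_a\tA\iota$, which has dimension $r$ by Lemma \ref{gram}, because $G(x_3)$ is
invertible in $1_a\tA$. Using $\Psi$, we conclude that $1_a[\s,H]$ injects into $\cP$.

Let $\mathfrak i$ be the kernel of $H\to\cP$. By the above, all elements of the right
ideal $1_a\mathfrak i$ commute with $\s$. For $x\in1_a\mathfrak i$ and $z\in H$,
both $xz$ and $xz\s_2$ commute with $\s$, so $xz[\s,\s_2]=0$. Thus $x\mathfrak c=0$,
and $x\in AR$ by Lemma \ref{lR}. By \eqref{r2}, $1_a\mathfrak i$ contains an element
of $1_aJ+AA_2A$. This element must be $1_aR$.
\end{proof}

\begin{lemma}\label{multiple}
If $\gcd(G,Q)=t-a$, then $1_aR=0$ in $\cP$.
\end{lemma}

\begin{proof}
If $a$ is a simple root, apply Lemma \ref{simple}. Assume that $b=a$ and
$1_aR\neq0$. Then $1_aRA$ contains a common eigenvector of $\s_1,\s_2$ with
eigenvalue $a$, so the character $\s_i\mapsto a$ factors through $\cP$. Call
\emph{$a$-form} a linear form $\ell$ with $\ell(\s x)=\ell(x\s)=a\ell(x)$.
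Transporting the character by $\Psi$ gives an $a$-form $\ell$ on $\cE$ with
\[\ell(1)=1,\qquad\ell(\Psi(J))=a^4.\]
Another $a$-form is $\ell_0(x)=\big(x\cdot(\s-b)(\s-c)\big)(a)$. It satisfies
$\ell_0(U)=aW(a)\ne0$. It vanishes on $1$ and $\Psi(J)$, since $b=a$ and $(\s T)^2$
acts trivially. Subtracting a multiple of $\ell_0$, we may assume that $\ell$ is
defined on $\bE$.

By \eqref{split}, an $a$-form on $\bE$ is determined by its values at $1$ and $T$.
On the other hand, Lemma \ref{free} shows that $g+g'T\mapsto g+g'T$ defines a
linear surjection
\[\bE\to V=(A^{(a)}\oplus A^{(a)}T)/A^{(a)}\iota,\]
which kills $\varphi\bE$. Every linear form on $V$ gives an $a$-form, because
$(g+g'T)\s=x_1(g+g'T)+g'\iota$. As $\dim V\ge4-2$, the elements $1,T$ form a basis
of $V$, and $\ell$ factors through $V$. Moreover $s\ne0$, since otherwise
$A^{(a)}\iota\subset A^{(a)}T$ and $1,T$ would not span.

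In $A^{(a)}$ we have $(x_2-a)(x_2-c)=0$, so $(x_2-c)\iota=-sx_2(x_2-c)$. Hence
$x_2=c$ and $x_3=a$ in $V$. But $\Psi(J)=e\s x_2^{-1}=\s^2x_3$ modulo $\varphi$.
Thus $a^4=a^3$, and $a=b=1$. Then $0=G(a)=2(1+c)$, whereas
$W(a)W(c)=2(1+c)(1-\delta)^2$ is nonzero. This is a contradiction.
\end{proof}

\subsection{The image of $R$ under $\Psi$}

\begin{lemma}\label{obs}
Consider the equations
\begin{equation}\label{key}
sy^2=-\s^2,\qquad y^3=-\s^5.
\end{equation}
If $\gcd(G,Q)=1$, they hold in $A$. If $\gcd(G,Q)=t-a$, they hold at the root $a$.
\end{lemma}

\begin{proof}
We compute in $\bE/\varphi\bE$. By \eqref{Psi} and the cubic relation,
\[\Psi(J)=\s^2x_3,\qquad\Psi(\s_2)=0,\qquad\Psi(\s_2^{-1})=T-s+e_2/e.\]
The commutation rule for $Tx_1$ gives
$\langle T\rangle=\varphi T-sx_2(x_1-x_3)=s(y-\s x_2)$. Further,
$y-\s x_2-D=\s(x_3-\s)$, and $e_2=\s m+y$ gives
$De_2=\s^2(\s m+y-m^2)+y^2$. Substituting in \eqref{R}, we find
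\[\Psi(R)=(\s^2+sy^2)\,x_3+\s^{-2}y^3-s\s y^2.\]
If $\gcd(G,Q)=1$, then $R=0$ in $\cP$ by Lemma \ref{simple}. By Lemma \ref{free} the
right side vanishes in $\tA$, which has basis $1,x_3$ over $A$. If
$\gcd(G,Q)=t-a$, then by Lemmas \ref{multiple} and \ref{free} it vanishes in
$A^{(a)}$, which has basis $1,x_3$ over $k$. In both cases the two coefficients are
zero, which is \eqref{key}.
\end{proof}

\subsection{Solving the equations}

\begin{proposition}\label{list}
The pair $(Q,\delta)$ is that of an invariant of type {\rm(K), (L), (A)} or {\rm(S)}.
\end{proposition}

\begin{proof}
We distinguish three cases.

\emph{Case 1: $(t-b)(t-c)$ divides $G$.} By \eqref{G}, $G[b,c]=0$ means
$b+c=-\nu(1-a)$, and then $0=G(b)=(b+c)(a+bc)$. If $b+c=0$, then $a=1$ and
$1-b^2=W(a)\ne0$; this is (L). Otherwise $a=-bc$ and $1-\delta=-(1+bc)/(b+c)$; this
is (K).

\emph{Case 2: $\gcd(G,Q)=1$.} By \eqref{key}, $\s^4=-e^2s$ and $\s^8=-e^3$ in $A$.
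So $Q(t)(t-r)=t^4+e^2s$ for some $r$, and $Q=t^3+rt^2+r^2t+r^3$. Then $e=-r^3$ and
$r^8=r^9$, whence $r=1$ and $e=s=-1$. Now \eqref{s} gives $4\nu=1$, that is
$\delta=-3$. This is (S).

\emph{Case 3: $\gcd(G,Q)=t-a$.} Here $m=b+c$ and $y=bc$. The equation $G(a)=0$ turns
\eqref{s} into $es=y/a-a^2$, while \eqref{key} gives $es=-a^3/y$. So
\[y^2=a^3y-a^4,\qquad y^3=-a^5.\]
The first equation yields $y^3=(a^6-a^4)y-a^7$ and excludes $y=a$. The second then
gives $(a^2-1)(y-a)=0$, so $a=\pm1$. Recall also that $1_a\Omega=0$, by Lemma
\ref{multiple} and \eqref{crit}.

Suppose that $a=1\ne-1$. Then $y^2-y+1=0$, and $G(1)=0$ reads
$(1-\delta)(1+m+y)=-(1-m+y)$. Lemma \ref{values}(1) gives
\[0=(1+m+y)\,\Omega(1)=-2my(1-m+y).\]
If $1-m+y=0$, then also $1+m+y=0$. So $m=0$ in any case. But then
$G(b)=G[b,c]=0$, and we are in Case 1, a contradiction.

Hence $a=-1$ and $y^2+y+1=0$. As $W(c)=(1-b)(1+\delta)$ is nonzero, $b\ne1$, and
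likewise $c\ne1$. From $G(a)=(1-\nu)(1-b)(1-c)$ we get $\delta=0$. Then
$G[a,b]=b-c$, so $b\ne c$. If $b=-1$, then $2\neq0$ because $b\neq1$, and
$b^2-bc+c^2=-2y\neq0$. By Lemma \ref{values}(4), $1_a\Omega$ would be a unit times
$1_a(\s+1)$, which is nonzero at a double root. So $b\ne-1$, and likewise
$c\neq-1$. This is (A).
\end{proof}

\section{The existence of the invariants}

\begin{proposition}\label{exist}
The invariants of the five families are cubic, and $Z$ satisfies $R=0$. Those of
types {\rm(K), (L), (A), (S)} satisfy \eqref{eight} when $\delta\ne1$.
\end{proposition}

The proof occupies this section.

\subsection{The families (H), (K) and (L)}

The HOMFLY polynomial takes values in
$\Z[b^{\pm1},c^{\pm1},\delta]/(\delta(b+c)-1-bc)$, by the usual unknotting algorithm.
The Kauffman polynomial takes values in $\Z[b^{\pm1},c^{\pm1},(b+c)^{-1}]$. The Hecke
and Birman--Wenzl algebras on three strands are equal to $AA_2A$ \cite{BW}; in the
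latter, $A$ contains the cup-cap since $b+c\neq0$. So (H) and (K) are cubic.

For (L), let first $\delta$ be a positive integer and $b$ generic. Let $\s$ act on
$k^\delta\otimes k^\delta$ by $v_i\otimes v_i\mapsto v_i\otimes v_i$ and
$v_i\otimes v_j\mapsto b\,v_j\otimes v_i$ for $i\neq j$. The invariant of a closed
braid is $\delta^{-1}$ times its trace. The algebra $A$ contains the projector
$q=(\s^2-b^2)/(1-b^2)$ onto equal indices, and the flip $p=q+b^{-1}(\s-q)$. The braid
$J$ acts diagonally, as
\[\big(b^2+(1-b^2)p_1q_2p_1\big)\big(b^2+(1-b^2)q_2\big),\]
and $p_1q_2p_1q_2=q_1q_2$. This is a relation \eqref{r2} independent of $\delta$. The
invariant being polynomial in $\delta$, the relations hold for all $\delta$ and
specialize. Finally $f=1$, $\kappa=-b^2$ and $\bar h=1+(\delta-1)b^{-2}$, which gives
\eqref{eight}.

\subsection{The family (A)}

The polynomial $LG(b,c)$ lies in $\Z[b^{\pm1},c^{\pm1}]$ \cite{Is}, vanishes on split
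links, and satisfies \eqref{r1} with $a=-1$. For $bc=\omega=e^{2\pi i/3}$ it equals
the third ADO invariant \cite{ADO}; see \cite[section 1]{GHK} for these facts.

Let $bc=\omega$ with $b$ transcendental. The ADO invariant is computed from a
$3$-dimensional module $V_\lambda$ over the unrolled quantum group of $sl_2$. For
generic weights one has
$V_\lambda\otimes V_{\lambda'}=\bigoplus_{j=-2,0,2}V_{\lambda+\lambda'+j}$, with simple
summands \cite{CGP}. On $V_\lambda^{\otimes2}$ the normalized braiding has eigenvalues
$b,a,c$, the constant one occurring on the middle summand. So on the five
multiplicity spaces of $V_\lambda^{\otimes3}$ the eigenvalues of $\s$ are
\[(b),\quad(a,b),\quad(a,b,c),\quad(a,c),\quad(c).\]
The full twist is scalar on each of them. The algebra $H$ is semisimple here, and
the full twist separates its irreducible representations. Hence these spaces are
$[b],[a,b],[a,b,c],[a,c],[c]$.

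Put
\[r_b=J-a^2b^2-b(b^2-a^2)\s_2+ac(b-a)(\s_2-a-b+ab\s_2^{-1}),\]
and define $r_c$ by exchanging $b$ and $c$. By \eqref{table}, $\pi_br_b\pi_b$ vanishes on
$[b]$, $[a,b]$ and $[a,b,c]$. Together with Lemma \ref{lR}, this shows that
\[\pi_aR+\pi_br_b\pi_b+\pi_cr_c\pi_c\ \in\ J+AA_2A\]
vanishes on $V_\lambda^{\otimes3}$. It is thus a skein relation of the form
\eqref{r2}. Its coefficients lie in $\Z[\omega][b^{\pm1}]$ with $(b-c)(b+1)(c+1)$
inverted, so it specializes to all invariants of type (A).

We now prove \eqref{eight} for (K) and (A). The generic member $F$ of either family
has rank $3$, since $W$ is invertible. The roots for $F^-$ are $(bc,-b,-c)$ in the
first case and $(1,-b,-c)$ in the second, and neither triple occurs in Proposition
\ref{list}. So the sign chosen in Proposition \ref{two} is that of $F$. The identity
$(1-\delta)(f-\delta)=(h-1)(\bar h-1)$ follows, and it specializes.

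\subsection{The invariant $Z$}

Let $\psi_n:B_n\to GL_n(\F_9)$ be the Burau representation, in which $\s_i$ acts by
\[(z_i,z_{i+1})\mapsto((1-\theta)z_i+z_{i+1},\ \theta z_i).\]
Since $\psi_n(x)-1$ is an Alexander matrix of the closure of $x$, we have
\[\tau_n(x)=(-3)^{\dim\ker(\psi_n(x)-1)-1}.\]
Thus $Z$ is normalized, with $\delta=-3$. We work first over $\mathbb C$.

The representation $\psi_n$ is unitary, as in \cite{Sq}. Explicitly, it preserves
the Hermitian form with matrix entries $2$ on the diagonal, $1+\theta$ above and
$1-\theta$ below. The determinant of this matrix is
$((1+\theta)^{n+1}-(1-\theta)^{n+1})/2\theta$, which is nonzero for
$n\not\equiv3\pmod4$. By \cite{Ge}, the function
$g\mapsto(-1)^n(-3)^{\dim\ker(g-1)}$ is the character of a complex representation
of the unitary group of $\F_9^n$, namely its Weil representation. For these $n$,
$\tau_n$ is therefore proportional to the character of a representation $\varrho_n$
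of $B_n$ with finite image.

The restriction of $\tau_n$ to $B_j$ is $(-3)^{n-j}\tau_j$. By semisimplicity,
$x\in\mathbb CB_j$ acts by zero in $\varrho_n$ if $\tau_j(xB_j)=0$. Such an $x$ is
then a skein relation, by Alexander's argument and stabilization.

Now $\tau(\s^l)$ equals $-3$ if $4$ divides $l$, and $1$ otherwise. Hence
$1+\s+\s^2+\s^3$ is a skein relation, and $h=\bar h=1$. The Alexander module of the
figure-eight knot is cyclic of order $t^2-3t+1$, which vanishes at $\theta$. So
$f=-3$, and \eqref{eight} holds. Lemmas \ref{three}(2) and \ref{values}(5) give
$\tau_3(RH)=0$, so that $R$ is a skein relation. All values and coefficients are
integers, and the same relations hold over any field. This proves Proposition
\ref{exist}.

\section{The classification}

\subsection{Proof of Theorem \ref{main}}

Let $F$ be cubic. If its rank is at most $2$, then $(\s-b)(\s-c)=0$ for two of the
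roots. Closing $\s^{-1}(\s-b)(\s-c)$ gives $\delta(b+c)=1+bc$, and $F$ is of type (H).

If the rank is $3$, we may assume \eqref{eight}, by Proposition \ref{two}.
Proposition \ref{list} provides an invariant $F'$ of type (K), (L), (A) or (S) with
the same $Q$ and $\delta$. By Proposition \ref{exist} it is cubic and satisfies
\eqref{eight}, so it has the same $f$. Lemma \ref{three}(1) gives $F=F'$. The
converse is part of Proposition \ref{exist}. \qed

\subsection{Proof of Theorem \ref{bf}}

For a cubic invariant satisfying \eqref{r1}, $R$ is a skein relation if and only if
$\tau_3(AR)=0$.

Consider first the generic Hecke algebra with eigenvalues $b,c$. By \eqref{table},
the element $\pi_b((b-c)\s_2+c^2)\pi_b$ vanishes on $[c]$ and $[b,c]$, and acts on $[b]$
by $b^2-bc+c^2$. Lemma \ref{lR} then gives
\[\pi_bR=b^{-2}(b^2-ab+a^2)(b^2+ac)\,\pi_b((b-c)\s_2+c^2)\pi_b.\]
Closing the third strand replaces $(b-c)\s_2+c^2$ by
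$b-c+\delta c^2=b(1+c^2-\delta c)$. The same holds with $b,c$ exchanged, so
\[\tau_3(uR)=\tau\big(u\,\s^{-4}(\s^2-a\s+a^2)(\s^3+e)(\s^2-\delta bc\,\s+b^2c^2)\big).\]
This identity specializes. It shows that (1) describes the solutions of rank at
most $2$.

For types (K) and (A), the identity $\tau_3(uR)=\tau(u\Omega)$ holds generically, and
thus for all members, with $\Omega$ as in Lemma \ref{values}. So $\Omega=0$ is
sufficient, and in rank $3$ it is necessary. For (K) it means that $(t-b)(t-c)$
divides $(t^3-b^3c^3)(t^5+b^3c^3)$, which becomes (2) under $t\mapsto bc/t$. For (A) it
is (3). The invariant $Z$ is a solution by Proposition \ref{exist}.

It remains to consider type (L) in rank $3$. By Lemma \ref{values}, $\Omega=0$ implies
$b^6=1$ and $\delta=2$. Indeed, $\delta\ne2$ would give $b^2=-2$ and $2b^2=-1$, hence
$b^2=1$. Choosing the sign of $b$ so that $b^3=1$, Lemma \ref{three}(1) identifies $F$
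with the invariant of type (K) with parameters $(1,b)$. This one is listed in
(2). \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{locus}]
By the proof of Lemma \ref{span}, the space spanned by links modulo the two relations
is generated by $O$ under split union with $O$. It is thus a cyclic module over a
polynomial ring in one variable. If it is nonzero, it has a $1$-dimensional
quotient, and this is a normalized solution. We go through Theorem \ref{bf}.

In case (1), if a root of the minimal polynomial annihilates one of the first two
factors, we are on one of the first two curves. Otherwise the minimal polynomial
divides $t^2-\delta bc\,t+b^2c^2$. In rank $2$ this gives $bc=1$ and $\delta=b+c$, so
$b^2+c^2=0$. In rank $1$, with root $b$, we have $\delta=b=\pm1$ and get
$b^2-bc+c^2=0$. Conversely, the constant invariant is a solution on the first two
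curves, after rescaling so that $b=1$. On the third curve, rescale so that $bc=1$
and take $\delta=b+c$.

In case (2) we have $b^3=1$ or $b^3=-c^2$, and symmetrically for $c$. If $b^3=1$ and
$b\ne1$, then $a^2-ac+c^2=c^2(b^2+b+1)=0$. If $b=1$, then $c\neq-1$, and $c\neq1$
because $1$ is a simple root of $(t^3-1)(t^5+1)$. So either $c$ is a primitive cube
root of unity, which was just treated, or $b^2-bc+c^2=0$. There remains $b^3=-c^2$,
$c^3=-b^2$, that is $bc=1$ and $b^5=-1$. The value $b=c=-1$ is only a simple root, and
the other values give the solutions $(a,b,c)=-(1,\zeta,\zeta^{-1})$.

Cases (3) and (4) lie on the first and third curves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c37}]
Type (A) has $\delta=0$, and $Z$ has $e_2=1$. In type (K), $e_2=0$ means $b+c=1$.
The value $b=c=1/2$ is not a double root of $(t^3-1)(t^5+b^4)$, so $b\ne c$. If
$b^3=-c^2$ and $c^3=-b^2$, then $bc=1$, $b^5=-1$ and $b^2-b+1=0$, which forces $3=0$.

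So one of the two, say $c$, is a cube root of unity. It is primitive, since
$b\ne0$. Then $b^3=(1-c)^3=3c^2-3c$ has square $-27$. If $b^3=1$, then $b$ is the other
primitive cube root, and $b+c=-1$ is a contradiction. Hence $b^3=-c^2$, that is
$4c=3$. Together with $c^2+c+1=0$ this gives $37=0$, $c=10$ and $b=-9$. These values
satisfy condition (2) of Theorem \ref{bf}. They make $W$ invertible, so the invariant
has rank $3$.
\end{proof}

\end{document}
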